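\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Free boundary regularity with measurable coefficients]{Free boundary regularity for a problem with right hand side and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-phase problem for a non-divergence operator with measurable coefficients and a bounded right hand side. We show that De Silva's theorems, that flat or Lipschitz free boundaries are $C^{1,\alpha}$, hold for all uniformly elliptic operators if and only if $n=2$. In the plane the Lipschitz assumption can be replaced by a purely topological one. For $n\ge3$, flat free boundaries are $C^{1,\alpha}$ under a Cordes condition which is optimal up to an absolute factor, while in general they can have Hausdorff dimension larger than $n-1$.
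\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and let $u\ge0$ solve the one-phase problem
\begin{equation}\label{fb}
\begin{cases}
\sum_{i,j}a_{ij}(x)u_{ij}=f & \text{in }\Omega^+(u):=\{u>0\},\\
|\nabla u|=g & \text{on }F(u):=\p\Omega^+(u)\cap\Omega .
\end{cases}
\end{equation}
Here $f\in L^\infty(\Omega)$, $0\le g\in C^{0,\beta}(\Omega)$ with $0<\beta\le1$, and the symmetric matrix $A=(a_{ij})$ is only measurable and uniformly elliptic. We denote by $K$ a bound for the ratios of its eigenvalues. Dividing the equation by $\tr A/n$, we always assume that $\tr A=n$.

For harmonic functions, the regularity theory of $F(u)$ is due to Alt and Caffarelli \cite{AC} and Caffarelli \cite{C1,C2}. De Silva \cite{D}, building on ideas of Savin \cite{S}, proved that flat free boundaries and Lipschitz free boundaries of \eqref{fb} are $C^{1,\alpha}$ if the coefficients are H\"older continuous. She also remarked that for the first statement it is enough to have $\|a_{ij}-\delta_{ij}\|_{L^\infty}\le\delta(n)$, with a small unspecified $\delta(n)$.

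Her method has been extended to two-phase and fully nonlinear problems \cite{DFS1,DFS2}, to certain discontinuous $g$ \cite{FV}, and to quasilinear equations \cite{DNY}. Lipschitz free boundaries of weak solutions are treated in \cite{DR}. For the Laplacian, continuous graphs are studied in \cite{DJ,EFY} and planar solutions under topological constraints in \cite{JK}; see also the survey \cite{FR}. In all the regularity theorems for $F(u)$ that we know, the operator is close at small scales to a translation invariant one. In this paper we decide whether such an assumption is needed.

We say that $u$ is \emph{$\ep$-flat} in $B_1$ if
\begin{equation}\label{flat}
(x_n-\ep)^+\le u(x)\le(x_n+\ep)^+\quad\text{in }B_1.
\end{equation}
With $|\cdot|$ the Frobenius norm, consider the condition of Cordes \cite{Co},
\begin{equation}\label{cordes}
|A(x)-I|\le\theta<\theta_n:=\Big(\frac{n(n+1)}{2n^2-2n-1}\Big)^{1/2}.
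\end{equation}
\emph{For $n=2$ this is no restriction}, since $\theta_2=\sqrt2$ and one can take $\theta=\sqrt2\,\frac{K-1}{K+1}$. In every dimension $\theta_n>1/\sqrt2$. The function
\[
\Gamma(\alpha)=\frac{n-1}{n}+\frac{(n-2+2\alpha)\big((n+1)(1+2\alpha)-(n-1)\alpha^2\big)}{(1-\alpha)^2(n+1+\alpha)^2}
\]
increases on $[0,1)$ from $\theta_n^{-2}$ to $\infty$. For $0<\theta<\theta_n$ we define $\alpha_\theta\in(0,1)$ by $\theta^2\Gamma(\alpha_\theta)=1$. Thus $\alpha_\theta\to1$ as $\theta\to0$.

Our main results are the following. Viscosity solutions are defined in Section 2.

\begin{thm}[Flatness implies $C^{1,\alpha}$]\label{T1}
Let $u$ be a viscosity solution to \eqref{fb} in $B_1$ with measurable coefficients satisfying \eqref{cordes}; in particular, they may be arbitrary if $n=2$. Let $0<\alpha<\alpha_\theta$ and $\alpha\le\beta$. There are $\bar\ep,C>0$, depending only on $n,\theta,\alpha$, such that if $u$ is $\ep$-flat in $B_1$ with $\ep\le\bar\ep$ and
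\[
\|f\|_{L^\infty(B_1)}+\|g-1\|_{C^{0,\beta}(B_1)}\le\ep,
\]
then in $B_{1/2}$ we have $\Omega^+(u)=\{x_n>\psi(x')\}$ with $\|\psi\|_{C^{1,\alpha}}\le C\ep$.
\end{thm}

\begin{thm}[Simple arcs are $C^{1,\alpha}$]\label{T2}
Let $n=2$ and let $u$ be a viscosity solution to \eqref{fb} with measurable coefficients, $0\in F(u)$ and $g(0)>0$. Assume that some homeomorphism from a neighborhood of $0$ onto $B_1$ fixes $0$ and carries $\Omega^+(u)$ to the upper half disc. Then $F(u)$ is a $C^{1,\alpha}$ curve near $0$, for every $\alpha$ as in Theorem \ref{T1}.
\end{thm}

The assumption says that near $0$ the free boundary is a simple arc, with $u=0$ on exactly one side. It holds if $\Omega^+(u)$ is the region above a Lipschitz graph, or above a merely continuous one.

\begin{thm}[Flatness does not imply regularity if $n\ge3$]\label{T3}
There is an absolute constant $K$ with the following property. For every $n\ge3$ and $\ep>0$ there are $\ep$-flat viscosity solutions to \eqref{fb} in $B_1$, with $f\equiv0$, $g\equiv1$ and ellipticity ratio at most $K$, of each of these two kinds:
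\begin{enumerate}
\item[(a)] $F(u)$ is a graph with Lipschitz constant at most $\ep$ which has no tangent plane at $0\in F(u)$;
\item[(b)] $F(u)\cap B_{1/2}$ has Hausdorff dimension strictly larger than $n-1$.
\end{enumerate}
In both cases $u$ and $A$ are smooth in $\Omega^+(u)$, and $u$ is a uniform limit of classical solutions with smooth free boundaries and the same $K,f,g$.
\end{thm}

The constants in Theorem \ref{T1} have the right size.

\begin{prop}\label{P}
{\rm(i)} If $n=2$ and $K>1$, then $\alpha_\theta>3/(K+8)$, and Theorem \ref{T1} is false for every $\alpha>3/(K+2)$.

{\rm(ii)} If $n\ge3$, then \eqref{cordes} holds when $K\le1+\sqrt{2/n}$. There are arbitrarily flat solutions with $f\equiv0$, $g\equiv1$, $K\le1+C/\sqrt n$ and $|A-I|\le C$ whose free boundary is not $C^1$ at $0$. Here $C$ is an absolute constant.
\end{prop}

We do not determine the exact threshold in (ii), nor the exact exponent in (i). For the linear counterpart of the latter question see \cite{BK,HZ}.

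The proof of Theorem \ref{T1} follows the scheme of \cite{D}. The difference is that the linearized problem is no longer an equation, but a pair of extremal inequalities, to which we apply the estimate of Cordes. In Theorem \ref{T2} a blow-up does not improve the coefficients, so the reduction to \cite{C1} used in \cite{D} is not available. We show instead that the zero phase is asymptotically convex, and apply Theorem \ref{T1} to single components of the positive phase.

Theorem \ref{T3} rests on a change of variables by parallel surfaces, which turns solutions of a linear Neumann problem into exact solutions of \eqref{fb}. That linear equations with measurable coefficients have no gradient estimate in $\R^3$ was discovered by Safonov \cite{Sa}, and Le, Sun and Tran \cite{LST} showed that even $W^{1,1}$ estimates fail. We need a localized form of this phenomenon along a plane, which we obtain directly. The iteration in (b) is in the spirit of Wolff's snowflakes \cite{W}.

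Section 2 contains the definitions and two auxiliary lemmas. Sections 3 and 4 are devoted to the Harnack inequality and to the improvement of flatness. Theorems \ref{T1} and \ref{T2} are proved in Section 5, and the examples are built in Section 6. The linear estimate is proved in the Appendix.

\section{Preliminaries}

\noindent\textbf{Notation.} We write $x=(x',x_n)$, $E(u)=\Omega^+(u)\cup F(u)$, and $M^\circ$ for the traceless part of a matrix $M$. Given a compact set $\cA$ of positive definite matrices containing the values of $A$, let
\[
\cM^+(M)=\max_{B\in\cA}\tr(BM),\qquad\cM^-(M)=\min_{B\in\cA}\tr(BM).
\]
A continuous function $v$ belongs to $\cS(\kappa)$ if $\cM^-(D^2v)\le\kappa$ and $\cM^+(D^2v)\ge-\kappa$ in the viscosity sense. These classes are closed under locally uniform limits and satisfy the Krylov--Safonov Harnack inequality \cite{CC}.

Under \eqref{cordes} we always take $\cA=\{B:\tr B=n,\ |B-I|\le\theta\}$. This set is convex and invariant under orthogonal changes of coordinates, and its elements are positive definite because $\theta_n^2\le n/(n-1)$. In this case $\cM^\pm(M)=\tr M\pm\theta|M^\circ|$. Constants depending only on $n$ and $\theta$ are called universal.

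\begin{defn}
A continuous $u\ge0$ is a viscosity solution to \eqref{fb} if:
\begin{enumerate}
\item $u\in\cS(\|f\|_{L^\infty})$ in $\Omega^+(u)$;
\item whenever $\varphi\in C^2$, $\nabla\varphi(x_0)\ne0$ and $\varphi^+$ touches $u$ from below (resp.\ above) at $x_0\in F(u)$, we have $|\nabla\varphi(x_0)|\le g(x_0)$ (resp.\ $\ge g(x_0)$).
\end{enumerate}
\end{defn}

Condition (2) is the one in \cite{D}. Condition (1) is satisfied by the solutions considered there, by strong $W^{2,n}_{loc}$ solutions, and by $L^n$-viscosity solutions \cite{CCKS}.

\begin{lem}\label{stab}
Let $u_k$ be solutions with the same $\cA$ and $\|f_k\|_{L^\infty}\le\kappa$, and let $u_k\to u$, $g_k\to g$ locally uniformly. Let $\varphi\in C^2$, $\varphi(x_0)=u(x_0)=0$ and $\nabla\varphi(x_0)\ne0$.
\begin{enumerate}
\item[(i)] If $\varphi\le u$ near $x_0$, then $|\nabla\varphi(x_0)|\le g(x_0)$.
\item[(ii)] If $E(u_k)\to E$ locally in the Hausdorff distance, $x_0\in E$, and $u\le\varphi$ on $E$ near $x_0$, then $|\nabla\varphi(x_0)|\ge g(x_0)$.
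\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\psi=(1-\eta)\varphi+M\varphi^2-|x-x_0|^2$, where $0<\eta<1$ and $M$ is so large that $\cM^-(D^2\psi)>\kappa$ near $x_0$. Then $u-\psi$ has a strict local minimum at $x_0$, so $u_k-\psi$ has a local minimum at some $x_k\to x_0$. This point is not in $\Omega^+(u_k)$. It is not interior to $\{u_k=0\}$ either, since $\nabla\psi\ne0$. Hence $x_k\in F(u_k)$ and $|\nabla\psi(x_k)|\le g_k(x_k)$. Let $k\to\infty$ and then $\eta\to0$.

(ii) Argue in the same way with $\psi=(1+\eta)\varphi-M\varphi^2+|x-x_0|^2$, maximizing $u_k-\psi$ over $E(u_k)$ near $x_0$.
\end{proof}

For smooth functions the next estimate is due to Cordes \cite{Co}, and in the plane it goes back to Morrey and Nirenberg (see \cite[Chapter 12]{GT}). We need it in the class $\cS$ and with an explicit exponent, so a proof is given in the Appendix.

\begin{lem}\label{lin}
Assume \eqref{cordes} and let $0<\alpha<\alpha_\theta$. If $v\in\cS(\kappa)$ in $B_1$, then
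\[
\|v\|_{C^{1,\alpha}(B_{1/2})}\le C(n,\theta,\alpha)\big(\|v\|_{L^\infty(B_1)}+\kappa\big).
\]
If $n=2$ and $v\in\cS(0)$ in a connected open set, then $\nabla v$ is constant or an open map.
\end{lem}

\section{A Harnack inequality}

In Sections 3--5 we assume \eqref{cordes}. We will use the smallness condition
\begin{equation}\label{small}
\|f\|_{L^\infty(B_1)}\le\delta\ep,\qquad\|g-1\|_{L^\infty(B_1)}\le\delta\ep .
\end{equation}
The following lemma and its proof are adapted from \cite[Section 3]{D}. As noted also in \cite{DNY}, the argument needs only the extremal inequalities.

\begin{lem}\label{harn}
There are universal $\ep_1,\delta_1,c\in(0,1/2)$ with the following property. Let $u$ be a solution in $B_1$ satisfying \eqref{small} with $\ep\le\ep_1$, $\delta\le\delta_1$. If $0\in E(u)$ and
\[
p^+\le u\le(p+\ep)^+\quad\text{in }B_1,\qquad p(x)=x_n+a,
\]
then either $u\ge(p+c\ep)^+$ in $B_{1/2}$, or $u\le(p+(1-c)\ep)^+$ in $B_{1/2}$.
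\end{lem}

\begin{proof}
Since $0\in E(u)$ we have $a\ge-\ep$. So $F(u)\subset\{x_n\le\ep\}$, and $B_{1/10}(\bar x)\subset\Omega^+(u)$ for $\bar x=e_n/5$. In this ball $u-p$ and $p+\ep-u$ are nonnegative, belong to $\cS(\delta\ep)$ and add up to $\ep$. By the Harnack inequality, one of them is at least $c_0\ep$ on $\overline B_{1/20}(\bar x)$.

Let $G=B_{3/4}(\bar x)\setminus\overline B_{1/20}(\bar x)$. Let $w$ be the continuous function equal to $1$ on $\overline B_{1/20}(\bar x)$ and to a multiple of $|x-\bar x|^{-\gamma}-(3/4)^{-\gamma}$ on $\overline G$. For $\gamma$ large,
\[
\cM^-(D^2w)\ge c_1\ \text{ in }G,\qquad w_n\ge c_1\ \text{ in }G\cap\{x_n\le1/10\},\qquad w\ge c_1\ \text{ in }B_{1/2}.
\]
We take $\delta_1<c_0c_1/2$.

Suppose that $u-p\ge c_0\ep$ on the small ball, and set $v_t=p+c_0\ep(w-1)+t$. Let $t\ge0$ be the largest number for which $v_t\le u$ in $\overline B_{3/4}(\bar x)$. If $t<c_0\ep$, any contact point lies in $G$. It is not in $\Omega^+(u)$, because $\cM^-(D^2v_t)>\delta\ep$. It is not interior to $\{u=0\}$, because $\nabla v_t\ne0$. It is not on $F(u)$, where $|\nabla v_t|\ge1+c_0c_1\ep>g$. Hence $t\ge c_0\ep$, and $u\ge p+c_0\ep w$.

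In the other case set $v_t=p+\ep-c_0\ep(w-1)-t$, and take the largest $t\ge0$ for which $u\le v_t$ on $E(u)\cap\overline B_{3/4}(\bar x)$. If $t<c_0\ep$, a contact point must again lie in $G\cap F(u)$. There $v_t^+$ touches $u$ from above and $0<|\nabla v_t|\le1-c_0c_1\ep+C\ep^2<g$, which is impossible. Hence $u\le p+\ep-c_0\ep w$ on $E(u)\cap B_{1/2}$.
\end{proof}

Let $u$ be $\ep$-flat and $x_0\in E(u)\cap B_{1/2}$. We apply the lemma successively in the balls $B_{2^{-m-1}}(x_0)$, $m\ge0$. After rescaling, the width at step $m$ is $4\ep(2-2c)^m\ge\ep$. Thus \eqref{small} persists, and we can continue until the width exceeds $\ep_1$. This gives:

\begin{cor}\label{hold}
Let $u$ be $\ep$-flat in $B_1$ and satisfy \eqref{small} with $\delta\le\delta_1$. Then $\tilde u=(u-x_n)/\ep$ satisfies, with $C,\gamma>0$ universal,
\[
|\tilde u(x)-\tilde u(y)|\le C(|x-y|+\ep)^\gamma\quad\text{for }x,y\in E(u)\cap B_{1/2}.
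\]
\end{cor}

\section{Improvement of flatness}

\begin{lem}[Improvement of flatness]\label{impr}
Let $0<\alpha<\alpha_\theta$. There are $r,\ep_0,\delta,C>0$, depending on $n,\theta,\alpha$, such that if $u$ is an $\ep$-flat solution in $B_1$ with $\ep\le\ep_0$, $0\in F(u)$ and \eqref{small}, then
\[
(x\cdot\nu-\ep r^{1+\alpha})^+\le u\le(x\cdot\nu+\ep r^{1+\alpha})^+\quad\text{in }B_r
\]
for a unit vector $\nu$ with $|\nu-e_n|\le C\ep$.
\end{lem}

\begin{proof}
We will use the following remark. If $z_n=0$ and $Q$ is increasing in $x_n$ in $B_{s+\ep}(z)\subset B_1$, then
\begin{equation}\label{up}
Q\le u\ \text{ on }E(u)\cap B_{s+\ep}(z)\quad\Longrightarrow\quad Q\le u\ \text{ in }B_s(z).
\end{equation}
Indeed, moving upward from a point of $B_s(z)\setminus E(u)$ we reach a point of $F(u)\cap B_{s+\ep}(z)$, where $Q\le0$.

\smallskip
\textbf{Step 1 -- Compactness.} The number $r<1/8$ is chosen in Step 3. Suppose that the conclusion fails for solutions $u_k$ with $\ep_k,\delta_k\to0$. By Corollary \ref{hold}, along a subsequence the graphs of $\tilde u_k=(u_k-x_n)/\ep_k$ over $E(u_k)\cap B_{1/2}$ converge in the Hausdorff distance to the graph of a continuous function $\tilde u$ on $B_{1/2}\cap\{x_n\ge0\}$. We have $|\tilde u|\le1$ and $\tilde u(0)=0$. Extend $\tilde u$ evenly in $x_n$.

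\smallskip
\textbf{Step 2 -- The limit belongs to $\cS(0)$ in $B_{1/2}$.} Away from $\{x_n=0\}$ this follows from $\tilde u_k\in\cS(\delta_k)$. Suppose that a quadratic polynomial $P$ with $\cM^-(D^2P)>0$ touches $\tilde u$ strictly from below at $\bar x\in\{x_n=0\}$. Since $\cM^-$ is concave and reflection invariant, we may average $P$ with its reflection and assume that it is even in $x_n$.

Fix a small $\rho>0$ and then a much smaller $\eta>0$. For $k$ large there is a constant $c_k$ such that
\[
Q:=x_n+\ep_k(P+\eta x_n+c_k)\le u_k\quad\text{on }E(u_k)\cap B_\rho(\bar x),
\]
with equality at some $x_k\in E(u_k)\cap B_{\rho/2}(\bar x)$. As $\cM^-(D^2Q)>\delta_k\ep_k$, we have $x_k\in F(u_k)$, and therefore $P_n(x_k)=O(\ep_k)$. By \eqref{up}, $Q^+$ touches $u_k$ from below at $x_k$. But $|\nabla Q(x_k)|=1+\eta\ep_k+O(\ep_k^2)>g_k(x_k)$, a contradiction. Polynomials touching from above are handled in the same way, with $-\eta$ in place of $\eta$.

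\smallskip
\textbf{Step 3 -- Conclusion.} Fix $\alpha'\in(\alpha,\alpha_\theta)$. By Lemma \ref{lin}, $|\tilde u(x)-\xi\cdot x|\le C_0|x|^{1+\alpha'}$ in $B_{1/4}$, where $|\xi|\le C_0$ and, by symmetry, $\xi_n=0$. Choose $r$ with $C_0(2r)^{1+\alpha'}\le r^{1+\alpha}/2$, and let $\nu_k$ be the direction of $e_n+\ep_k\xi$. Then $\nu_k=e_n+\ep_k\xi+O(\ep_k^2)$, so for large $k$
\[
|u_k-x\cdot\nu_k|\le\ep_kr^{1+\alpha}\quad\text{on }E(u_k)\cap B_{2r}.
\]
Together with \eqref{up}, this shows that $u_k$ satisfies the conclusion, a contradiction.
\end{proof}

\section{The proofs of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Let $x_0\in F(u)\cap B_{3/4}$, $\rho_k=r^k/4$, and
\[
u_k(x)=\frac{u(x_0+\rho_kx)}{g(x_0)\rho_k}.
\]
The data of $u_k$ satisfy $|f_k|,|g_k-1|\le2\ep r^{k\alpha}$ in $B_1$, and $u_0$ is $C\ep$-flat. Let $\ep_k=C_1\ep r^{k\alpha}$ with $C_1=\max\{C,2/\delta\}$, and take $\bar\ep\le\ep_0/C_1$. By Lemma \ref{impr} and induction, $u_k$ is $\ep_k$-flat in a direction $\nu_k$, with $|\nu_{k+1}-\nu_k|\le C\ep_k$. So $\nu_k\to\nu(x_0)$, where $|\nu(x_0)-e_n|\le C\ep$, and
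\begin{equation}\label{pt}
|(x-x_0)\cdot\nu(x_0)|\le C\ep|x-x_0|^{1+\alpha}\quad\text{for }x\in F(u)\cap B_{1/4}(x_0).
\end{equation}
For $\bar\ep$ small, \eqref{flat} and \eqref{pt} show that each vertical line with $|x'|\le2/3$ meets $F(u)$ exactly once, at a height $\psi(x')$. By \eqref{pt}, $\psi$ has at every point a first order expansion with error $C\ep|x'-x_0'|^{1+\alpha}$. This is the desired estimate.
\end{proof}

In the rest of this section $u$ is as in Theorem \ref{T2}. We normalize $g(0)=1$ and write $Z=\{u=0\}$. Let $\Phi:\mathcal U\to B_1$ be the given homeomorphism. Its existence has two consequences.

\begin{enumerate}
\item[(H1)] Let $B\subset\mathcal U$ be a disc and $P$ a component of $\Omega^+(u)\cap B$. Then $u\chi_P=u$ near every point of $\overline P\cap B$, so $u\chi_P$ is a solution in $B$. Indeed, each point of $F(u)\cap\mathcal U$ has arbitrarily small neighborhoods whose intersection with $\Omega^+(u)$ is connected.
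\item[(H2)] If $\overline B_\rho\subset\mathcal U$, no closed path in $(Z\cap B_\rho)\setminus\{0\}$ winds around $0$. Indeed, $\Omega^+(u)\cap\mathcal U$ is connected, accumulates at $0$, and is not contained in $B_\rho$.
\end{enumerate}

The first lemma adapts a blow-up argument from \cite{AC}.

\begin{lem}\label{grad}
We have $l:=\limsup_{\Omega^+(u)\ni x\to0}|\nabla u(x)|\le1$.
\end{lem}

\begin{proof}
For $x\in\Omega^+(u)$ near $0$, let $d=\dist(x,F(u))$ and $u_x(y)=u(x+dy)/d$. If $M=u_x(0)$ is large, then $u_x\ge cM$ on $\overline B_{1/2}$. By comparison, $u_x$ lies above the radial subsolution $c'M(|y|^{-\gamma}-1)$ for $|y|\ge1/2$. The two functions touch at a free boundary point on $\p B_1$, so $M\le C$. By Lemma \ref{lin}, $l<\infty$.

Suppose that $l>1$, and take $x_k\to0$ with $|\nabla u(x_k)|\to l$. A subsequence of $u_{x_k}$ converges locally uniformly in $\R^2$, and in $C^1(B_{1/2})$, to an $l$-Lipschitz function $v\ge0$ with $|\nabla v(0)|=l$. In particular $v(0)>0$. In the component $G$ of $\{v>0\}$ containing $0$ we have $v\in\cS(0)$, and $|\nabla v|$ has an interior maximum. By Lemma \ref{lin}, $v$ coincides in $G$ with an affine function $\varphi$ of slope $l$. Since $v=0$ on $\p G$, we get $G=\{\varphi>0\}$. This contradicts Lemma \ref{stab}(i).
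\end{proof}

\begin{lem}\label{conv}
For every $\eta\in(0,1/4)$ there is $\rho>0$ such that any $x,y\in Z\cap B_\rho$ are joined by a path in $Z$ which stays within distance $2\eta|x-y|$ of the segment $[x,y]$.
\end{lem}

\begin{proof}
Let $\sigma\subset B_\rho$ be a segment with endpoints on $F(u)$ and interior in $\Omega^+(u)$. Let $\gamma$ be the arc of $F(u)\cap\mathcal U$ between its endpoints. Applying $\Phi$, we see that $\sigma\cup\gamma$ bounds a Jordan domain $P\subset\Omega^+(u)$ which coincides with $\Omega^+(u)$ near each point of $\gamma\setminus\sigma$. Moreover $\Phi(P)$ lies in the convex hull of $\Phi(\sigma)$, so $P$ shrinks to $0$, uniformly in $\sigma$, as $\rho\to0$.

We claim that, for $\rho$ small, $\overline P$ lies within distance $\eta\diam P$ of $\sigma$. This gives $\diam P\le2|\sigma|$, so $\gamma$ lies within distance $2\eta|\sigma|$ of $\sigma$. Replacing each component of $[x,y]\cap\Omega^+(u)$ by its arc $\gamma$ then produces a continuous path as required.

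Suppose that the claim fails. After rescaling by $\diam P$ and a rigid motion, $0\in\overline P\subset\overline B_1$ and $\sigma\subset\{x_2\ge\eta\}$. Let $z\in\overline P$ be farthest from $e_2/\eta$, at distance $R\in[1/\eta,2/\eta]$. Then $2z_2/\eta\le|z|^2\le1$, so $\dist(z,\sigma)\ge\eta/2$.

Change coordinates again, so that $z=0$ and $P\subset B_R(Re_2)$. The function $v=u\chi_P$ is a solution in $B_{\eta/2}$ with $0\in F(v)$. By Lemma \ref{grad}, for any given $\delta>0$ and $\rho$ small, $v$ is $(1+\delta)$-Lipschitz, $|f|\le\delta$ and $g\ge1-\delta$. Hence, with $a=\eta/16$,
\[
v\le(1+\delta)(R-|x-Re_2|)\le(1+\delta)(x_2-2ax_1^2)\quad\text{on }\overline P\cap\overline B_{\eta/5}.
\]
Let $b=a/(2K)$ and $\varphi=(1-2\delta)x_2-ax_1^2+bx_2^2$. For $\delta$ small, $\cM^+(D^2\varphi)<-\delta$. On $\overline P\cap\overline B_{\eta/5}$ we have $v-\varphi\le3\delta|x|-b|x|^2$, with equality at $0$. So $v-\varphi$ attains a nonnegative maximum over this set at a point $\bar x$ with $|\bar x|\le3\delta/b$.

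This point cannot be in $P$, so $\bar x\in F(v)$ and $\varphi(\bar x)\le0$. It follows that $0\le\bar x_2\le2a\bar x_1^2$, and
\[
|\nabla\varphi(\bar x)|=1-2\delta+O(\delta^2)<g(\bar x)
\]
for $\delta$ small depending on $\eta$ and $K$. Since $(\varphi-\varphi(\bar x))^+$ touches $v$ from above at $\bar x$, this is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
By a blow-up we mean a pair $(u_\infty,Z_\infty)$ such that, for some $r_k\to0$, the functions $u_k(x)=u(r_kx)/r_k$ converge locally uniformly to $u_\infty$ and the sets $Z_k=Z/r_k$ converge locally in the Hausdorff distance to $Z_\infty$. By Lemma \ref{grad} blow-ups exist and $u_\infty$ is $1$-Lipschitz. Moreover $u_\infty=0$ on $Z_\infty$ and $u_\infty\in\cS(0)$ outside $Z_\infty$. By a diagonal argument, a blow-up of $(u_\infty,Z_\infty)$ at $0$ is again a blow-up of $u$.

\smallskip
\textbf{Step 1 -- Choice of the blow-up.} By Lemma \ref{conv}, $Z_\infty$ is convex. It is unbounded, since $Z$ contains an arc issuing from $0$. The origin is not an interior point of $Z_\infty$: otherwise Lemma \ref{conv} would give a closed path in $Z_k$ near a triangle surrounding $0$, contrary to (H2). Blowing up again, we may thus assume that $Z_\infty$ is a convex cone and, in suitable coordinates, that
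\[
e_1\in Z_\infty\subset\{x_2\le0\}.
\]
Let $l(r)\le1$ be the infimum of $u_\infty/x_2$ over the upper half disc $B_r^+$. It increases to a limit $l$ as $r\downarrow0$. The function $h_r(x)=u_\infty(rx)/r-l(2r)x_2$ is nonnegative and in $\cS(0)$ in $B_2^+$. The Harnack inequality and the radial barrier give $h_r\ge c\,h_r(e_2)x_2$ in $B_{1/2}^+$. Hence $c\,h_r(e_2)\le l(r/2)-l(2r)\to0$, and so $h_r\to0$ in $B_2^+$. After one more blow-up, $u_\infty=lx_2$ in $\{x_2>0\}$. If $Z_\infty$ is a line, $u_\infty$ is linear in $\{x_2<0\}$ for the same reason.

\smallskip
\textbf{Step 2 -- We have $l=1$, and $Z_\infty$ is a line or a half-plane.} Let $B=B_{1/2}(e_1)$ and let $P_k$ be the component of $\Omega^+(u_k)\cap B$ containing $e_1+e_2/4$. By Lemma \ref{conv}, $Z_k$ contains a path which crosses $B$ from left to right within $o(1)$ of the $x_1$-axis. So, for some $\eta_k\to0$,
\begin{equation}\label{trap}
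B\cap\{x_2>\eta_k\}\subset P_k\subset\{x_2>-\eta_k\}.
\end{equation}
By (H1) the functions $u_k\chi_{P_k}$ are solutions in $B$, and they converge uniformly to $lx_2^+$. Lemma \ref{stab}(ii), with $\varphi=l'x_2$ and any $l'>l$, gives $l=1$.

Now $u_\infty$ vanishes at $-e_1$, but not identically near this point. By the strong maximum principle, $-e_1\in Z_\infty$. Hence $Z_\infty$ is $\{x_2=0\}$ or $\{x_2\le0\}$.

\smallskip
\textbf{Step 3 -- Conclusion.} We can now take $B=B_4$ in \eqref{trap}, with $P_k$ the component containing $e_2$. For $k$ large, Theorem \ref{T1} applies to a rescaling of $u_k\chi_{P_k}$. It gives $P_k=\{x_2>\psi(x_1)\}$ in $B_2$, with $\psi$ small in $C^{1,\alpha}$ and $\psi(0)\ge0$. If $\psi(0)=0$, then by (H1) $F(u_k)$ is the graph of $\psi$ near $0$, and we are done.

Suppose that $\psi(0)>0$. If $Z_\infty$ is a half-plane, use Lemma \ref{conv} to join both ends of the graph of $\psi|_{[-1,1]}$ to a point of $Z_k$ near $-e_2$. The resulting closed path in $Z_k$ winds around $0$, contradicting (H2).

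If $Z_\infty$ is a line, the same reasoning in the lower half-plane gives a component $\{x_2<\tilde\psi(x_1)\}$ with $\tilde\psi(0)\le0$. We are done if $\tilde\psi(0)=0$. Otherwise, join the ends of the two graphs over $[-1,1]$ by short paths in $Z_k$. This again contradicts (H2).
\end{proof}

\section{The proofs of Theorem \ref{T3} and Proposition \ref{P}}

Let $w$ be continuous in $B_2\subset\R^n$, even in $y_n$, and smooth except possibly at $0$. Set
\[
\|w\|_*=\sup\big(|w|+|\nabla w|+|y_n||D^2w|\big),
\]
and define
\[
X(y)=(y',w(y))+y_n\nu(y),\qquad\nu=\frac{(-\nabla'w,1)}{\sqrt{1+|\nabla'w|^2}}.
\]
Then $|X-y|+|DX-I|\le C\|w\|_*$. So if $\|w\|_*\le\sigma_0$, a small dimensional constant, $X$ is bi-Lipschitz onto a set containing $B_1$. We call the function $U$ given by $U(X(y))=y_n$ the \emph{transform} of $w$. The level set $\{U=t\}$ is the parallel surface, at distance $t$, to the graph of $w(\cdot,t)$. In particular $F(U^+)$ is the graph of $w(\cdot,0)$, and
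\begin{equation}\label{Uflat}
|U-x_n|\le\sup\big(|w|+|y_n||\nabla w|\big).
\end{equation}
A symmetric matrix is called \emph{indefinite} if it has a positive and a negative eigenvalue.

\begin{lem}\label{trans}
Let $\|w\|_*\le\sigma_0$ and let $w$ be smooth near $y$. Then, at the points $X(y)$ and $y$:
\begin{enumerate}
\item[(i)] $|\nabla U|=1$ if $y_n=0$;
\item[(ii)] $|D^2U+D^2w|\le C\|w\|_*|D^2w|$;
\item[(iii)] $D^2U$ is indefinite if $D^2w$ is.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\nu\cdot\p_iX=0$ for $i<n$ and $\nu\cdot\p_nX=1+w_n\,\nu\cdot e_n$. Hence
\[
\nabla U(X)=G(\nabla w),\qquad G(p)=\frac{(-p',1)}{\sqrt{1+|p'|^2}+p_n}.
\]
This gives (i). Differentiating, $D^2U\,DX=DG\,D^2w$, and (ii) follows from $DG(0)=-I$. Also $DX^TD^2U\,DX=-T\,D^2w$ with $T$ close to $I$. The matrices $((1-s)I+sT)D^2w$, $0\le s\le1$, are symmetric and have constant rank, hence constant signature. This gives (iii).
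\end{proof}

By a partition of unity, we can assign smoothly to each indefinite matrix $M$ a positive definite $A(M)$ of trace $n$ with $\tr(A(M)M)=0$. So if the normalized Hessians $D^2U/|D^2U|$ stay in a compact set of indefinite matrices, then $U$ solves a linear equation with $f\equiv0$, with coefficients smooth where $U$ is, and with $K$ depending only on that set.

It is enough to prove Theorem \ref{T3} for $n=3$, since we can then add variables on which $u$ does not depend. Let
\[
\Pi=\{y_3=0\},\qquad R=(-1,1)^3,\qquad q(y)=y_1^2-y_2^2+y_3^2.
\]
We call \emph{saddle} a smooth function, even in $y_3$, whose Hessian is everywhere indefinite. For $Q=\sum a_ly_l^2$ and $h>0$, let $R(Q,h)=\{y:|a_l|y_l^2<h\text{ for all }l\}$.

\begin{lem}\label{block}
There are absolute constants $c_0,c_1,C>0$ with the following property. Let $Q=\sum a_ly_l^2$ be indefinite with all $a_l\ne0$, and let $N\ge h>0$, $N\ge\max a_l^2/\min|a_l|$. Then there is a saddle $W$ such that:
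\begin{enumerate}
\item[(i)] $W-Q$ has compact support in $R(Q,h)$, and $\|W-Q\|_*\le C\sqrt{Nh}$;
\item[(ii)] $W+Nq$ is affine on each of finitely many disjoint cubes $z_j+c_0\sqrt{h/N}\,R\subset R(Q,h)$, with $z_j\in\Pi$, which cover a fraction at least $c_1$ of $R(Q,h)\cap\Pi$;
\item[(iii)] one of these cubes is centered at $0$, and on it $W=-Nq$.
\end{enumerate}
\end{lem}

\begin{proof}
We first describe a move which changes one coefficient. Let $\{i,j,k\}=\{1,2,3\}$, $a_ja_k<0$ and $|b|\ge|a_i|$. Let $Q'$ be $Q$ with $a_i$ replaced by $b$. Fix a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$, and set
\[
\phi=(b-a_i)\,y_i^2\;\zeta\Big(\frac{|b|y_i^2}{ch}\Big)\,\zeta\Big(\frac{|a_j|y_j^2}{h}\Big)\,\zeta\Big(\frac{|a_k|y_k^2}{h}\Big).
\]
The factor depending on $y_i$ is bounded by $ch$. So, for a small absolute $c$, we have $|\phi_{jj}|\le|a_j|$ and $|\phi_{kk}|\le|a_k|$. Two diagonal entries of $D^2(Q+\phi)$ therefore have opposite signs everywhere.

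If $i=3$, we add $\phi$ to $Q$. If $i\ne3$, let $m$ be the largest odd integer not exceeding $\sqrt{|b/a_i|}$, and add the $m$ translates of $\phi$ by $2l\sqrt{h/|b|}\,e_i$, $|l|<m/2$. Their supports are disjoint and lie in $R(Q,h)$. In both cases we get a saddle. It differs from $Q'$ by an affine function on each of the corresponding translates of $R(Q',ch/4)$, and equals $Q'$ on the central one. These boxes cover a fraction at least $c/12$ of $R(Q,h)\cap\Pi$, and another move can be made in each of them.

The allowed sign changes connect the six indefinite sign patterns in a cycle. So at most three moves with $b=-a_i$ bring the signs to $(+,-,+)$. We then make the moves $i=3,2,1$, in this order, with $b=-N,N,-N$, and arrive at $-Nq$. After shrinking the final cubes, this gives (ii) and (iii) with $c_0=(c/4)^3$.

In each move, let $M$ be the largest modulus of a coefficient of $Q'$, and let $a_3'$ be its third coefficient. Then $|\phi|\le h$, $|\nabla\phi|\le C\sqrt{Mh}$, $|D^2\phi|\le CM$, and $|y_3|\le\sqrt{h/|a_3'|}$ on the support of $\phi$. In all our moves $M\le M^2/|a_3'|\le N$, which gives (i).
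\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(a)}]
Apply Lemma \ref{block} with $Q=q$, $h=1$ and a fixed $N>4/c_0^2$. Let $\lambda\in\{1,2\}$ and $\tau=\lambda/N$. Then $W(y)=-Nq(y)=-\lambda\tau\,q(y/\tau)$ near $\tau\overline R$. So we can define saddles $W_k$ by $W_0=q$ and
\begin{equation}\label{Wk}
W_{k+1}=W\ \text{ outside }\tau R,\qquad W_{k+1}(y)=-\lambda\tau\,W_k(y/\tau)\ \text{ in }\tau R.
\end{equation}
Their normalized Hessians lie in a fixed compact set of indefinite matrices. Moreover, in $B_2$,
\begin{equation}\label{Wb}
\|W_k\|_*\le C\lambda^k,\qquad|W_k|+|y||\nabla W_k|\le C.
\end{equation}

Take $\lambda=1$ and $\mu>0$ small, and let $U_k$ be the transform of $\mu W_k$. By Lemma \ref{trans}(i)--(ii) and \eqref{Uflat}, the $U_k^+$ are $C\mu$-flat classical solutions with $K$ absolute. Since $U_{k+1}=U_k$ outside $B_{C\tau^k}$, they converge uniformly to a function $u$ which is a classical solution away from $0$. By Lemma \ref{stab} the free boundary condition holds at $0$ too. Finally, $F(u)$ is the graph of the $C\mu$-Lipschitz function $\psi=\mu\lim W_k(\cdot,0)$. As $\psi(\tau^je_1)=\mu(-\tau)^j$, it is not differentiable at $0$.
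\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(b)}]
Let $w_0=-\mu q$, where $\mu>0$ is a small absolute constant chosen below. Let $U_0$ be its transform, $X_0$ the corresponding map, and $V=X_0(R)$.

\smallskip
\textbf{Step 1 -- Copies of $w_0$.} We say that $w$ has a \emph{copy of ratio $r$} on an open set $O$ if there is a similarity $T$ of $\R^3$, of ratio $r$, which for every $t$ maps the graph of $w_0|_R(\cdot,t)$ onto the graph of $w|_O(\cdot,rt)$ and preserves the upward side. Similarities preserve parallel surfaces, so the transform of $w$ then satisfies
\begin{equation}\label{copy}
U=r\,U_0\circ T^{-1}\quad\text{on }X(O)=T(V).
\end{equation}

Suppose that $w=w_0+p\cdot y'$ on $4R$, with $|p|$ and $\mu$ below a small absolute constant. Rotate all the graphs of $w_0(\cdot,t)$ by the smallest rotation taking $\{x_3=0\}$ to $\{x_3=p\cdot x'\}$. Over $4R$ we obtain the graphs of a function $w^p$, even in $y_3$. The difference $w^p-w$ depends smoothly on $(p,\mu)$ and vanishes if $p=0$ or $\mu=0$. So it is $O(\mu|p|)$ in $C^2(4R)$.

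Interpolating with a cutoff, we can therefore change $w$ in $3R$, by $O(\mu|p|)$ in $C^2$, into a saddle equal to $w^p$ on $2R$. This saddle has a copy of ratio $1$ on a set $O$ with $\frac12R\subset O\subset2R$.

\smallskip
\textbf{Step 2 -- Covering a fixed fraction with copies.} Let $w$ be a saddle with $\|w\|_*$ below a small absolute constant, and let $\mathcal O\subset R$ be open. We claim that $w$ can be changed in a compact subset of $\mathcal O$, by at most $C\mu$ in $\|\cdot\|_*$, into a saddle having finitely many copies which cover a fraction $c_2$ of $\mathcal O\cap\Pi$ and have disjoint closures in $\mathcal O$. Here $C$ and $c_2$ are absolute.

Let $z\in\mathcal O\cap\Pi$. By evenness, $D^2w(z)$ is diagonal after a rotation of $y'$. Choose an indefinite $Q=\sum a_ly_l^2$, with all $a_l\ne0$, whose Hessian is very close to $D^2w(z)$. For all small $\rho$, a cutoff in $B_{2\rho}(z)$ turns $w$ into a saddle which differs from $Q$ by an affine function in $B_\rho(z)$, at a cost at most $\mu$ in $\|\cdot\|_*$. By Vitali's theorem, finitely many disjoint balls $B_{2\rho}(z)\Subset\mathcal O$ of this kind cover half of $\mathcal O\cap\Pi$.

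In each $B_\rho(z)$, for $h$ small, place disjoint translates of $R(Q,h)$, centered on $\Pi$, which cover half of $B_\rho(z)\cap\Pi$. Apply Lemma \ref{block} in each of them, with $N$ defined by $c_0\sqrt{Nh}=4\mu$. This $N$ is admissible when $h$ is small, and the cost is $C\mu$.

The resulting cubes are $z_j+4rR$ with $r=\mu/N$. On $4R$ the function $w(z_j+ry)/r$ equals $w_0+p\cdot y'$ plus a constant, with $p=\nabla'w(z_j)$ small. Step 1 inserts a copy in each cube, and the claim follows.

\smallskip
\textbf{Step 3 -- Gaining area.} Fix a small absolute $\sigma>0$, and let $\mu\le\sigma$. Apply Lemma \ref{block} with $Q=w_0$, $h=\mu$ and $N=\sigma^2/\mu$. We get a saddle $w$, equal to $w_0$ outside a compact subset of $R$, with $\|w\|_*\le C\sigma$. On the intersection of $\Pi$ with each of the cubes, the mean of $|\nabla'w|^2$ is at least $c_0^2\sigma^2$. So the graph of $w(\cdot,0)$ over $R\cap\Pi$ has area at least $4+2c_3\sigma^2$, with $c_3>0$ absolute.

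Now apply Step 2 $m$ times, taking each time for $\mathcal O$ the complement in $R$ of the closures of the previous copies. If $m\mu\le\sigma$, the norm stays below $C\sigma\le\sigma_0$. We obtain a saddle $w_1$ with copies of ratios $r_i$ on sets $O_i\Subset R$ with disjoint closures.

Let $a=4+O(\mu^2)$ be the area of the graph of $w_0(\cdot,0)$ over $R\cap\Pi$. The graph of $w_1(\cdot,0)$ over $\bigcup O_i\cap\Pi$ has area
\[
a\sum r_i^2\ \ge\ 4+2c_3\sigma^2-Cm\mu-8(1-c_2)^m.
\]
Choosing first $m$ large and then $\mu$ small, we get
\begin{equation}\label{sum}
\sum r_i^2>1.
\end{equation}

\textbf{Step 4 -- Iteration.} Let $U_1$ be the transform of $w_1$ and let $T_i$ be the similarities of the copies. Then $U_1=U_0$ outside a compact subset of $V$, and the sets $T_i(\overline V)$ are disjoint and contained in $V$. By Lemma \ref{trans}(iii), $D^2U_1$ is indefinite on the compact set $\overline V$. For $k\ge1$ define
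\[
U_{k+1}=r_i\,U_k\circ T_i^{-1}\ \text{ on }T_i(V),\qquad U_{k+1}=U_1\ \text{ elsewhere}.
\]
By \eqref{copy} these functions are smooth, and each is locally a rescaled and rigidly moved piece of $U_1$. Hence the $U_k^+$ are classical solutions with $K$ independent of $k$.

The function $U_{k+1}$ differs from $U_k$ only in the sets $T_{i_1}\cdots T_{i_k}(V)$, and by at most $C(\max r_i)^k$. So $U_k$ converges uniformly to a function $U_\infty$, and the sequence is locally eventually constant outside the attractor $\Lambda$ of the $T_i$.

Near the boundary of $T_{i_1}\cdots T_{i_k}(V)$, all the $U_j$ with $j\ge k$ coincide and take both signs. Therefore $\Lambda\subset F(U_\infty^+)$ and $E(U_k^+)\to E(U_\infty^+)$. By Lemma \ref{stab}, $U_\infty^+$ is a viscosity solution. Since the sets $T_i(\overline V)$ are disjoint, the Hausdorff dimension of $\Lambda$ is the number $s$ with $\sum r_i^s=1$ \cite{H}. By \eqref{sum}, $s>2$.

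\smallskip
\textbf{Step 5 -- Flatness.} Let $W_k$ be given by \eqref{Wk} with $\lambda=2$ and $k$ odd. The saddle $2^{-k}\mu W_k$ has norm at most $C\mu$, and it equals $\tau^kw_0(y/\tau^k)$ on $\tau^kR$. As in part (a), its transform gives a classical solution with $K$ absolute. This transform equals $\tau^kU_0(x/\tau^k)$ on $\tau^kV$, and there we replace it by $\tau^kU_\infty(x/\tau^k)$. By \eqref{Uflat} and \eqref{Wb}, the positive part of the new function is a $C2^{-k}$-flat solution. Its free boundary contains $\tau^k\Lambda$, and $K$ does not depend on $k$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P}}]
By Lemma \ref{trans}(ii), if $\tr(AD^2w)=0$, then the transform of $\mu w$ solves an equation whose coefficients at $X(y)$ are $A(y)+O(\mu)$.

(i) For $n=2$ and $\theta=\sqrt2\,\frac{K-1}{K+1}$, the inequality $\theta^2\Gamma(\alpha)<1$ reads
\[
K-2+\frac1K<\frac{(1-\alpha)^2(3+\alpha)^2}{\alpha(3+6\alpha-\alpha^2)}=\frac3\alpha-10+3\alpha+\frac{4\alpha(13-6\alpha+\alpha^2)}{3+6\alpha-\alpha^2}.
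\]
It holds for $\alpha=3/(K+8)$, because then $3\alpha\ge1/K$.

Next let $\alpha=3/(K+2)$. In polar coordinates, $w=r^{1+\alpha}\cos2\phi$ solves
\[
K'w_{rr}+\frac{w_r}{r}+\frac{w_{\phi\phi}}{r^2}=0,\qquad K'=\frac{3-\alpha}{\alpha(1+\alpha)}\in(1,K).
\]
For small $\mu$ the transform of $\mu w$ is $C^1$, and its positive part is a $C\mu$-flat solution with ratio at most $K$. Its free boundary is $x_2=\mu|x_1|^{1+\alpha}$.

(ii) The first statement follows from $|A-I|^2\le n(K-1)^2/4$. By Theorem \ref{T3}, and since we can add a variable, it is enough to prove the second for large even $n$. Let $J=\operatorname{diag}(I_{n/2},-I_{n/2})$ and
\[
w=|y|H(\xi),\qquad\xi=\frac{y\cdot Jy}{|y|^2},\qquad H(\xi)=\xi\,(\xi^2+1/n)^{-1/4}.
\]
From $H'=(\xi^2/2+1/n)(\xi^2+1/n)^{-5/4}$ we get
\[
|H|\le2H',\qquad|H-2\xi H'|\le H'/\sqrt n,\qquad|H''|\le2\sqrt n\,H'.
\]
Hence, with absolute implied constants,
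\begin{align*}
|y|\Delta w&=n(H-2\xi H')-H+4(1-\xi^2)H''=O(\sqrt n)H',\\
|y|\tr(JD^2w)&=2nH'+O(|H|+H'+|H''|)\ge nH'.
\end{align*}
So $\tr((I-bJ)D^2w)=0$ for a function $b$ with $|b|\le C/\sqrt n$. The transform of $\mu w$ gives a solution away from $0$, whose free boundary is the cone $x_n=\mu w(x',0)$. Since $w(\cdot,0)$ is even and changes sign, this cone lies in no half-space. So it is not $C^1$ at $0$, and no test function with nonzero gradient touches there.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{lin}. We may assume that $|v|\le1$ and $\kappa\le1$.

\smallskip
\textbf{Step 1 -- Approximation} (compare Jensen \cite{J}). We claim that in $B=B_{7/8}$ the function $v$ is a uniform limit of smooth functions $z$ with
\begin{equation}\label{z}
|\Delta z|\le\theta|(D^2z)^\circ|+\kappa.
\end{equation}
A sup-convolution of $v$ is semiconvex and satisfies $\cM^+\ge-\kappa$ almost everywhere \cite[Section 5.1]{CC}. The Hessians of its mollifications are uniformly bounded below and converge almost everywhere to its Hessian. The symmetric statement holds for inf-convolutions.

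So, given $\delta>0$, dominated convergence yields smooth functions $v_1,v_2$ within $\delta$ of $v$, and smooth $A_1,A_2:\overline B\to\cA$, such that
\[
\|(\tr(A_1D^2v_1)+\kappa)^-\|_{L^n(B)}\le\delta,\qquad\|(\tr(A_2D^2v_2)-\kappa)^+\|_{L^n(B)}\le\delta.
\]
One can take $A_1=I+\theta M/\sqrt{|M|^2+s^2}$ with $M=(D^2v_1)^\circ$ and $s$ small, and similarly for $A_2$.

Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$. We solve
\[
\zeta(z-v_1)\big(\tr(A_1D^2z)+\kappa\big)+\big(1-\zeta(z-v_1)\big)\big(\tr(A_2D^2z)-\kappa\big)=0\quad\text{in }B,
\]
with $z=v_1$ on $\p B$. To do so, freeze the argument of $\zeta$ and use the global Krylov--Safonov estimate \cite[Corollary 9.29]{GT} and Schauder's fixed point theorem. The solution is smooth and satisfies \eqref{z}. Apply the Alexandrov--Bakelman--Pucci estimate to $v_1-z$ in $\{z<v_1\}$, and to $z-v_2$ in $\{z>v_1+\delta\}$. It gives $|z-v|\le C\delta$.

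\smallskip
\textbf{Step 2 -- The inequality of Cordes.} Let $b=n-2+2\alpha$. We show that
\begin{equation}\label{wt}
\int|x|^{-b}|(D^2\varphi)^\circ|^2\le\Gamma(\alpha)\int|x|^{-b}(\Delta\varphi)^2\qquad\text{for }\varphi\in C_c^\infty(\R^n).
\end{equation}
Let $\psi$ be $\varphi$ minus its first order Taylor polynomial at $0$. We have $|D^2\psi|^2-(\Delta\psi)^2=\sum\p_{ij}(\delta_{ij}|\nabla\psi|^2-\psi_i\psi_j)$. Integrating by parts, with $\nabla_\tau$ the gradient along spheres,
\[
\int|x|^{-b}\big(|D^2\psi|^2-(\Delta\psi)^2\big)=b\int|x|^{-b-2}\big((1+2\alpha)|\nabla_\tau\psi|^2-(n-1)\psi_r^2\big).
\]
There are no boundary terms, since $r^{-1-\alpha}\psi$ decays exponentially in $\log r$ at both ends, together with its derivatives.

Take the Fourier transform in $\log r$ and expand in spherical harmonics. It suffices to compare the right hand side with $\int|x|^{-b}(\Delta\psi)^2$ on the modes $r^\gamma Y_m$, where $\operatorname{Re}\gamma=1+\alpha$. Put $\lambda=m(m+n-2)$ and $\lambda_*=(1+\alpha)(n-1+\alpha)$. The two symbols are
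\begin{gather*}
b\big((1+2\alpha)\lambda-(n-1)|\gamma|^2\big)\le b\big((1+2\alpha)(\lambda-\lambda_*)+\alpha(1+\alpha)(n+2\alpha)\big),\\
|\gamma-m|^2\,|\gamma+m+n-2|^2\ge(\lambda-\lambda_*)^2.
\end{gather*}
The first symbol is negative for $m=0,1$. For $m\ge2$ the quotient of the two bounds decreases in $\lambda$, and for $m=2$ it equals $\Gamma(\alpha)-\frac{n-1}{n}$. Since $|M^\circ|^2=|M|^2-(\tr M)^2/n$, this proves \eqref{wt}.

\smallskip
\textbf{Step 3 -- Conclusion.} Let $z$ be as in Step 1, let $\xi\in C_c^\infty(B)$ equal $1$ on $B_{3/4}$, and let $\varphi=\xi^2z$. By \eqref{z},
\[
|\Delta\varphi|\le\theta|(D^2\varphi)^\circ|+C\chi_B+C|\xi||\nabla\xi||\nabla z|.
\]
For $x_0\in B_{2/3}$ put $I_1=\||x-x_0|^{-b/2}\Delta\varphi\|_{L^2}$ and $I_2=\|\xi\nabla z\|_{L^2}$. Since $\theta^2\Gamma(\alpha)<1$, \eqref{wt} gives $I_1\le C(1+I_2)$. An integration by parts gives $I_2^2\le C(1+I_1+I_2)$. Hence $I_1\le C$ and, by \eqref{wt} again,
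\[
\int_{B_\rho(x_0)}|D^2z|^2\le C\rho^{n-2+2\alpha}\qquad\text{for }\rho\le1/12.
\]
Morrey's lemma bounds $z$, and therefore $v$, in $C^{1,\alpha}(B_{1/2})$.

If $n=2$ and $\kappa=0$, then \eqref{z} says that $F=\p_1z-i\p_2z$ satisfies $|\bar\p F|\le(\theta/\sqrt2)|\p F|$, where $\theta/\sqrt2<1$. So $\p_1v-i\p_2v$ is a locally uniform limit of quasiregular maps with bounded distortion. It is thus quasiregular, and hence constant or open \cite{AIM}. \qed

\end{document}
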